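\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\calx}{\mathcal X}
\newcommand{\calg}{\mathcal G}
\numberwithin{equation}{section}

\begin{document}

\title[Reynolds operators on $C^*$-algebras]{Reynolds operators on $C^*$-algebras and their representations by semiflows and bimodule maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

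\begin{abstract}
G.-C.~Rota showed that a contractive Reynolds operator on a probability space is a conditional expectation followed by an exponential time average. We prove a representation theorem of this kind for every bounded $*$-preserving Reynolds operator, of any real weight, on an arbitrary $C^*$-algebra. No positivity, contractivity, invariant state or density of the range is assumed. We first prove, by complex interpolation in noncommutative $L^2$-spaces, that such an operator has a polar decomposition whose sign commutes with its range. From the positive part we then construct a semigroup of endomorphisms, and recover the operator as a Feynman--Kac integral. The positive case answers a question of E.~Scheffold. As another application, a closed $*$-derivation of a factor generates a semigroup of endomorphisms, up to sign, as soon as its resolvent set is nonempty.
\end{abstract}

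\subjclass[2020]{46L57, 46L55, 47D06, 17B38}
\keywords{Reynolds operator, Rota--Baxter operator, conditional expectation, unbounded derivation, endomorphism semigroup, factor}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines the bounded Reynolds operators that preserve the involution of a $C^*$-algebra. As a consequence it gives a generation theorem for derivations of factors in which no resolvent estimate is assumed.

\subsection{History of the representation problem}

Following T.~Zhang, X.~Gao and L.~Guo~\cite{ZGG}, a linear operator $P$ on an algebra $A$ is a {\bf Reynolds operator of weight $\lambda$} if
\begin{equation}\label{eq:rey}
P(u)P(v)=P\big(uP(v)+P(u)v+\lambda P(u)P(v)\big)\quad\text{for all }u,v\in A.
\end{equation}
Weight $-1$ is the classical identity for mean values in turbulence~\cite{Re}. Weight $0$ gives the Rota--Baxter operators of weight zero. G.~Birkhoff~\cite{Bi} asked for the formal consequences of the classical identity, and the free Reynolds algebra was constructed in~\cite{ZGG}.

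The other half of the subject asks which operators actually satisfy the identity. Conditional expectations do, and so do exponential averages along a flow. On a probability space, under an $L^2$-contraction hypothesis, G.-C.~Rota~\cite{Ro} proved that there is nothing more:
\begin{equation}\label{eq:rota}
P(u)=\int_0^\infty e^{-t}\alpha_t(E(u))\,dt,
\end{equation}
with $E$ a conditional expectation and $\alpha$ a measure preserving semiflow. J.~B.~Miller~\cite{Mi1,Mi2} studied Reynolds operators on Banach algebras, obtaining representations under additional spectral conditions. A.~Neeb~\cite{Ne} proved Eq.~\eqref{eq:rota}, with $E=\id$, for positive Reynolds operators with dense range on $C_0(X)$. He also confirmed Rota's conjecture that a Reynolds operator with closed range on such an algebra is an averaging operator; see~\cite{BBT}.

Without dense range, even the positive commutative case was left open. E.~Scheffold~\cite{Sc} asked whether a positive Reynolds operator $P$ on $C(K)$ is injective on the closure of its range, and whether $-P^{-1}$ generates a semigroup there. We know of no earlier solution. On noncommutative $C^*$-algebras, $*$-preserving Rota--Baxter operators have been considered by Z.~Li and S.~Wang~\cite{LW}, but we know of no general representation theorem.

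\subsection{Motivation of our approach}

These results suggest the following problem.

\begin{question}\label{qu}
Does the Reynolds identity by itself force an operator on a $C^*$-algebra to be an average along a semiflow?
\end{question}

We answer it for all bounded operators that preserve the involution. On an algebra of functions, these are the operators that send real functions to real functions. Formula~\eqref{eq:rota} fails for them, already for a Volterra operator (Example~\ref{ex:volterra}). The correct formula, established in Theorem~\ref{thm:main}, is
\begin{equation}\label{eq:FK}
P(u)=\int_0^\infty \exp\Big(\lambda\int_0^t\alpha_r(h)\,dr\Big)\,\alpha_t(E(u))\,dt.
\end{equation}
Here $\alpha$ is a semigroup of endomorphisms of a von Neumann algebra $N$ generated by the range of $P$, the map $E:A\to N$ is a bimodule map over that range, and $h$ is a central element of $N$. For positive $P$ one can take $h=1$. Both standing hypotheses are real restrictions. Discontinuous functionals give unbounded Reynolds operators, and resolvents of complex vector fields give bounded ones that do not preserve the involution. We do not classify those.

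The difficulty is best seen when $P$ is injective, so that $P=(1-\delta)^{-1}$ for a $*$-derivation $\delta$. One then has to integrate $\delta$ knowing only that a single resolvent exists. The standard generation theorems for derivations~\cite{BR,Sa} need dissipativity, positivity of resolvents, or a spatial implementation as in~\cite{Da}. Such an assumption cannot simply be dropped, since time may run forward in one part of the algebra and backward in another. Our key point is that the direction of time commutes with the range of $P$. On a factor there is thus only one direction, and the existence of one resolvent suffices (Theorem~\ref{thm:factor}).

To find the direction of time, we take the Jordan decomposition of $\omega\circ P$ for a state $\omega$. The Reynolds identity gives one accretivity inequality in which the sign of this functional acts on the left, and another in which it acts on the right. We interpolate between the two and find that the two signs agree on the range of $P$.

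Several tools are borrowed. The functional calculus in the graph of a derivation goes back to O.~Bratteli and D.~W.~Robinson~\cite{BR1}, and indefinite inner products were applied to derivations by S.~\^Ota~\cite{Ot}. We use E.~M.~Stein's method of analytic families~\cite{St} on H.~Kosaki's scale of embeddings~\cite{Ko}. The algebra $N$ is modeled on R.~S.~Phillips's adjoint semigroup~\cite{Ph}, as used for automorphism groups by H.-J.~Borchers~\cite{Bo}.

\subsection{Outline of the paper}

Section~\ref{sec:prel} shows that Eq.~\eqref{eq:FK} defines Reynolds operators, gives examples, and collects the first consequences of the identity. Section~\ref{sec:rep} proves the converse. The polar decomposition (Theorem~\ref{thm:polar}) comes first, then the construction of the semiflow and the main result, Theorem~\ref{thm:main}. Applications to positive operators, factors, invariant states and closed ranges follow. The interpolation argument occupies the last subsection.

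\smallskip

{\bf Convention.} Algebras are complex and the weight $\lambda$ is real. A linear map is {\bf Hermitian} if it commutes with the involution, and {\bf normal} if it is weak$^*$ continuous. We use freely that the inverse of a normal bijection is normal. Left multiplication by $a$ is denoted by $L_a$. Integrals in a von Neumann algebra are weak$^*$ integrals. For semigroup theory we refer to~\cite{BR,EN}.

\section{Properties and examples}\label{sec:prel}

We first describe the operators that will turn out to be all the bounded Hermitian Reynolds operators. We then prove some properties that follow directly from Eq.~\eqref{eq:rey}.

\subsection{Definitions and examples}

A {\bf semiflow} on a von Neumann algebra $N$ is a semigroup $(\alpha_t)_{t\ge0}$ of normal $*$-endomorphisms, not necessarily unital, such that $\alpha_0=\id$ and each orbit is weak$^*$ continuous. Its generator $\delta$, the weak$^*$ derivative at $0$, is a weak$^*$ closed and weak$^*$ densely defined $*$-derivation. For a central self-adjoint $h\in N$ put
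\begin{equation}\label{eq:T}
m_t:=\exp\Big(\lambda\int_0^t\alpha_r(h)\,dr\Big),\qquad T_t(x):=m_t\,\alpha_t(x).
\end{equation}

\begin{lemma}\label{lem:FK}
The maps $T_t$ form a semigroup of normal completely positive maps.
\begin{enumerate}
\item If $\|T_t\|\to0$ as $t\to\infty$, then $-(\delta+\lambda h):\dom\delta\to N$ is bijective with inverse $\int_0^\infty T_t\,dt$.
\item If $-(\delta+\lambda h)f=1$ for some positive $f\in\dom\delta$, then $\|T_t\|\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $r\le t$, the element $\alpha_r(h)$ commutes with $\alpha_r(N)\supseteq\alpha_t(N)$. So the $\alpha_r(h)$ commute with one another and $T_t(x)=m_t^{1/2}\alpha_t(x)m_t^{1/2}$. The semigroup law follows from $\alpha_t(m_r)=\alpha_t(1)m_t^{-1}m_{t+r}$. For $x\in\dom\delta$, the functions $m_t$ and $\alpha_t(x)$ are locally Lipschitz in norm, with weak$^*$ derivatives $\lambda m_t\alpha_t(h)$ and $\alpha_t(\delta x)$. The product rule gives
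\begin{equation}\label{eq:dynkin}
x-T_t(x)=-\int_0^tT_r\big((\delta+\lambda h)x\big)\,dr.
\end{equation}

(1). The norms $\|T_t\|$ decay exponentially, so Eq.~\eqref{eq:dynkin} shows that the integral is a left inverse. For $y\in N$ put $x=\int_0^\infty T_t(y)\,dt$. Then $T_t(x)=x-\int_0^tT_r(y)\,dr$. As $t\downarrow0$,
$$\frac{\alpha_t(x)-x}{t}=\frac{m_t^{-1}-1}{t}\,T_t(x)+\frac{T_t(x)-x}{t}\longrightarrow-\lambda hx-y$$
in the weak$^*$ topology. Hence the integral is also a right inverse.

(2). Eq.~\eqref{eq:dynkin} gives $\int_0^tT_r(1)\,dr\le f$. Also $T_t(1)\le\|T_{t-r}\|\,T_r(1)$ for $r\le t$. Integrating over $r\in[t-1,t]$ shows that $C:=\sup_t\|T_t\|$ is finite. Integrating over $[0,t]$ then gives $tT_t(1)\le Cf$.
\end{proof}

\begin{defn}\label{def:system}
A {\bf Reynolds system of weight $\lambda$} over a $C^*$-algebra $A$ consists of
\begin{enumerate}
\item a $C^*$-subalgebra $B\subseteq A$ and a von Neumann algebra $N$ containing $B$ as a weak$^*$ dense $*$-subalgebra;
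\item a semiflow $\alpha$ on $N$ and a central self-adjoint $h\in N$ such that $\|T_t\|\to0$;
\item a bounded Hermitian $B$-bimodule map $E:A\to N$ such that $E(b)=hb$ for $b\in B$, and $\int_0^\infty T_t(E(u))\,dt\in B$ for $u\in A$.
\end{enumerate}
The {\bf operator of the system} is $P(u):=\int_0^\infty T_t(E(u))\,dt$, as in Eq.~\eqref{eq:FK}.
\end{defn}

\begin{prop}\label{prop:converse}
The operator of a Reynolds system of weight $\lambda$ is a bounded Hermitian Reynolds operator of weight $\lambda$.
\end{prop}

\begin{proof}
Only the identity needs proof. Let $x=P(u)$ and $y=P(v)$. By Lemma~\ref{lem:FK}, $-\delta x=E(u)+\lambda hx$ and $-\delta y=E(v)+\lambda hy$. Therefore
$$-(\delta+\lambda h)(xy)=E(u)y+xE(v)+\lambda hxy=E(uy+xv+\lambda xy).$$
Now apply the inverse of $-(\delta+\lambda h)$.
\end{proof}

\begin{exam}
Let $E$ be a conditional expectation of a von Neumann algebra onto a von Neumann subalgebra $B=N$, and let $\alpha$ be any semiflow on $N$. With $h=1$ and $\lambda=-1$ we obtain Eq.~\eqref{eq:rota}.
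\end{exam}

\begin{exam}\label{ex:volterra}
On $C[-1,1]$ let $P(u)(x)=\int_0^xe^{t-x}u(t)\,dt$. This Reynolds operator of weight $-1$ is not positive. Let $B$ consist of the functions vanishing at $0$, and let $N=L^\infty(-1,1)$. Put $\alpha_t(u)(x)=u(x-t\sgn x)$ for $|x|>t$ and $\alpha_t(u)(x)=0$ otherwise. Then $P$ is the operator of the system with $h=\sgn$ and $E(u)=hu$. Thus $h$ can change sign, and $E$ need not take values in $A$.
\end{exam}

\begin{exam}
On $C([0,1]\times\{1,2\})$ let $P(u)(x,i)=\int_0^x(u(t,1)-u(t,2))\,dt$. Here $N=L^\infty(0,1)$, $E(u)=u(\cdot,1)-u(\cdot,2)$ and $h=0$. The operator has square zero and is a Reynolds operator of every weight.
\end{exam}

\subsection{Basic properties}

For a unital $C^*$-algebra $M$, let $M[\varepsilon]$ be the Banach $*$-algebra $M\times M$ with product $(x,d)(y,e)=(xy,xe+dy)$ and coordinatewise involution. To a bounded Hermitian operator $P$ on $M$ attach the closed self-adjoint subspace
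$$\Gamma_P:=\{(P(u),u+\lambda P(u))\mid u\in M\}=\{(x,d)\mid x=P(d-\lambda x)\}.$$
Then Eq.~\eqref{eq:rey} holds if and only if $\Gamma_P$ is a subalgebra.

\begin{lemma}\label{lem:calc}
Let $\Gamma$ be a closed subalgebra of $M[\varepsilon]$, and let $(x,d)\in\Gamma$ with $x=x^*$.
\begin{enumerate}
\item If $d=kx$ with $k$ commuting with $x$, and $\re\gamma>0$, then $(x_+^\gamma,\gamma kx_+^\gamma)\in\Gamma$. Here $x_+$ is the positive part of $x$.
\item If $a>0$ exceeds the spectrum of $x$, and $y=(a-x)^{-1}$, then $(y-a^{-1},ydy)\in\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). We have $(g(x),kxg'(x))\in\Gamma$ for polynomials $g$ with $g(0)=0$, hence for all $C^1$ functions with $g(0)=0$. Take $g_n(t)=\chi(nt)t_+^\gamma$, where $\chi$ is smooth, vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. Then $g_n(t)\to t_+^\gamma$ and $tg_n'(t)\to\gamma t_+^\gamma$, uniformly on bounded sets.

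(2). The element $z=(x,d)$ has the same spectrum as $x$, and $(a-z)^{-1}=(y,ydy)$. With $b=\|x\|$ we have the convergent series
$$(a-z)^{-1}-a^{-1}=\sum_{n\ge1}\frac{(z+b)^n-b^n}{(a+b)^{n+1}},$$
whose terms lie in $\Gamma$.
\end{proof}

We will invert operators by the {\bf method of continuity}: if a norm continuous path of operators on a Banach space consists of operators that are bounded below, and one of them is invertible, then all are. Let $M_\infty:=\ell^\infty(M)/c_0(M)$. A bounded operator on $M$ is bounded below if and only if the operator it induces on $M_\infty$ is injective. Positivity and Eq.~\eqref{eq:rey} pass to $M_\infty$.

\begin{prop}\label{prop:R}
Let $P$ be a bounded Hermitian Reynolds operator of weight $\lambda$ on $M$.
\begin{enumerate}
\item The operator $\id+\frac\lambda2P$ is invertible. The Hermitian operator $R:=(\id+\frac\lambda2P)^{-1}P$ has the same range and kernel as $P$, and
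\begin{equation}\label{eq:RR}
R(v)R(w)=P\big(vR(w)+R(v)w\big)\quad\text{for all }v,w\in M.
\end{equation}
\item For every $a=-a^*\in M$, the operator $\id+RL_a$ is invertible and
$$\|(\id+RL_a)^{-1}R\|\le2\|P\|.$$
\end{enumerate}
\end{prop}

\begin{proof}
(1). Let $0\le r\le\frac12$ and suppose that $x+r\lambda P(x)=0$ in $M_\infty$. We may take $x$ self-adjoint. Then $(x,(1-r)\lambda x)\in\Gamma_P$. Lemma~\ref{lem:calc} with $\gamma=1/(1-r)$ gives $(x_+^\gamma,\lambda x_+^\gamma)\in\Gamma_P$, that is, $x_+^\gamma=P(0)=0$. The same applies to $-x$, so $x=0$. The method of continuity gives the invertibility. Now $x=R(v)$ if and only if $(x,v+\frac\lambda2x)\in\Gamma_P$. Multiplying two such pairs gives Eq.~\eqref{eq:RR}.

(2). If $x=R(v-ax)$, then Eq.~\eqref{eq:RR} and $a^*=-a$ give $x^*x=P(v^*x+x^*v)$. Hence $\|x\|\le2\|P\|\,\|v\|$. If $(\id+RL_a)x=w$, then $x'=x-w$ satisfies $x'=R(-aw-ax')$, so $\|x-w\|\le2\|P\|\,\|a\|\,\|w\|$. Thus $\id+RL_a$ is bounded below for every skew-adjoint $a$. The method of continuity along the path $ra$, $0\le r\le1$, completes the proof.
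\end{proof}

\section{Representations of Reynolds operators}\label{sec:rep}

We now answer Question~\ref{qu}. Until the main theorem, $P$ is a normal Hermitian Reynolds operator of weight $\lambda$ on a von Neumann algebra $M$. We write $N_0$ for the weak$^*$ closure of the $*$-algebra $P(M)$.

\subsection{The polar decomposition}

A normal Hermitian functional $\mu$ has a Jordan decomposition $\mu=\mu_+-\mu_-$, with $\mu_\pm$ positive and orthogonally supported. Put $|\mu|=\mu_++\mu_-$. We call the supports of $\mu_+$ and $\mu_-$ the positive and negative supports of $\mu$.

\begin{lemma}\label{lem:key}
Let $R$ be a normal Hermitian operator on $M$. Suppose that $\id+RL_a$ is invertible for all $a=-a^*$, with $\|(\id+RL_a)^{-1}R\|\le C$ for a constant $C$. Let $\mu,\nu$ be normal Hermitian functionals such that
$$\re\mu(R(v)^*v)\ge0,\qquad\re\nu(R(v)^*v)\ge0\quad\text{for all }v\in M.$$
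If $p_+$ is the positive support of $\mu$ and $q_-$ is the negative support of $\nu$, then $p_+R(M)q_-=0$.
\end{lemma}

The proof is given in Section~\ref{ss:lemma} and uses nothing from the intervening subsections.

\begin{theorem}\label{thm:polar}
There is a self-adjoint unitary $s\in M$ commuting with $N_0$ such that $P(su)=P(us)$ for all $u\in M$ and the operator $Q(u):=P(su)$ is positive.
\end{theorem}

\begin{proof}
Let $R$ be as in Proposition~\ref{prop:R}. For a normal state $\omega$, let $p_\pm^\omega$ be the positive and negative supports of $\mu=\omega\circ P$. By Eq.~\eqref{eq:RR},
$$2\re\mu(R(v)^*v)=\omega(R(v)^*R(v))\ge0.$$
So Lemma~\ref{lem:key} gives
\begin{equation}\label{eq:disj}
p_+^\omega N_0\,p_-^{\omega'}=0\quad\text{for all normal states }\omega,\omega'.
\end{equation}

Let $e_0$ be the unit of $N_0$. If $ve_0=0$ and $x=R(v)$, then $vx^*=ve_0x^*=0$. Hence $xx^*=P(vx^*+xv^*)=0$, and so $P(v)=0$. Thus $\omega\circ P$ vanishes on $M(1-e_0)$, which means that $p_\pm^\omega\le e_0$.

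Represent $M$ on a Hilbert space $\mathcal H$. Let $s_-$ be the projection onto the closed span of all the spaces $N_0p_-^\omega\mathcal H$. This span is invariant under $M'$ and under $N_0$, so $s_-$ lies in $M$ and commutes with $N_0$. It dominates each $p_-^\omega=e_0p_-^\omega$, and by Eq.~\eqref{eq:disj} it is orthogonal to each $p_+^\omega$. Put $s=1-2s_-$. Then
$$\omega(P(su))=\omega(P(us))=|\omega\circ P|(u)$$
for every normal state $\omega$ and every $u\in M$. This proves the theorem.
\end{proof}

\subsection{Construction of the semiflow}

Fix any $s$ with the properties in Theorem~\ref{thm:polar}. We change the direction of time by $s$, setting
$$\Gamma:=\{(x,sd)\mid(x,d)\in\Gamma_P\}=\{(x,d)\mid x=Q(d-\lambda sx)\}.$$
The first coordinates of $\Gamma$ run through $P(M)$ and commute with $s$. So the first description shows that $\Gamma$ is a subalgebra of $M[\varepsilon]$. The second shows that it is closed and self-adjoint. The same definition and remarks apply in $M_\infty$.

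\begin{lemma}\label{lem:res}
For $c>|\lambda|$ and $v\in M$ there is a unique $x=:Q_c(v)$ with $(x,v-cx)\in\Gamma$. The operators $Q_c$ are normal and positive, have range $P(M)$, and satisfy
$$\|cQ_c\|\le1,\qquad Q_c-Q_{c'}=(c'-c)Q_cQ_{c'}.$$
\end{lemma}

\begin{proof}
Put $k=c+\lambda s\ge0$. The condition on $x$ reads $(\id+QL_k)x=Q(v)$. Let $0\le r\le1$ and suppose that $x=-rQ(kx)$ in $M_\infty$. Then $x$ commutes with $s$, so $x^*$ satisfies the same equation and we may take $x$ self-adjoint. We have $(x,(\lambda s-rk)x)\in\Gamma$. By Lemma~\ref{lem:calc} the same holds for $x_+$, so $x_+=-rQ(kx_+)\le0$. Applying this also to $-x$ gives $x=0$. By the method of continuity, $Q_c=(\id+QL_k)^{-1}Q$ exists and is normal. Uniqueness shows that $Q_c$ is Hermitian, and gives the range and the resolvent identity.

It remains to prove a maximum principle: if $v=v^*\le b$ for a scalar $b\ge0$, then $cQ_c(v)\le b$. The cases $b=0$ and $v=b=1$ give positivity and the norm bound.

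Let $x=Q_c(v)$ and $d=v-cx\le b-cx$. Let $m$ be the maximum of the spectrum of $x$, and suppose that $cm>b$. For $a>m$ put $y=(a-x)^{-1}$. By Lemma~\ref{lem:calc} and the positivity of $Q$,
$$y-a^{-1}=Q\big(ydy-\lambda s(y-a^{-1})\big)\le Q(g_a(x)),$$
where
$$g_a(\tau)=\frac{b-c\tau}{(a-\tau)^2}+\frac{|\lambda|}{a-\tau}+\frac{|\lambda|}{m}.$$
Choose $m'<m$ with $\eta:=cm'-b>0$. On $[m',m]$ we have $g_a\le\lambda^2/(4\eta)+|\lambda|/m$. On the rest of the spectrum of $x$, the function $g_a$ is bounded uniformly in $a$. So the positive elements $y$ stay bounded as $a\downarrow m$. This contradicts $\|y\|=(a-m)^{-1}$.
\end{proof}

\begin{prop}\label{prop:vN}
There exist a von Neumann algebra $N$, a semiflow $\alpha$ on $N$, and a normal unital completely positive map $E_0:M\to N$ with the following properties.
\begin{enumerate}
\item The restriction $\pi:=E_0|_{N_0}$ is a $*$-homomorphism onto $N$. It is injective on the norm closure of $P(M)$.
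\item $E_0(xuy)=\pi(x)E_0(u)\pi(y)$ for $x,y\in N_0$ and $u\in M$.
\item The map $E(u):=E_0(su)$ is Hermitian, and $h:=E_0(s)$ is central. The semigroup in Eq.~\eqref{eq:T} satisfies $\|T_t\|\to0$, and
$$\pi(P(u))=\int_0^\infty T_t(E(u))\,dt\quad\text{for all }u\in M.$$
\end{enumerate}
\end{prop}

\begin{proof}
{\bf Step 1. The algebra.} Let $Y$ be the norm closure, in the predual of $N_0$, of the functionals $\psi\circ Q_c|_{N_0}$ with $\psi$ normal on $N_0$. By Lemma~\ref{lem:res}, $Y$ does not depend on $c$, and
$$Y=\{\varphi\mid\|c\varphi\circ Q_c|_{N_0}-\varphi\|\to0\text{ as }c\to\infty\}.$$
For $(y,d)\in\Gamma$ and $v\in M$, multiplication in $\Gamma$ gives $Q_c(v)y=Q_c(vy+Q_c(v)d)$. Hence
\begin{equation}\label{eq:module}
\|cQ_c(vy)-cQ_c(v)y\|\le\|v\|\,\|d\|/c.
\end{equation}
It follows that $\varphi(\,\cdot\,y)\in Y$ for $\varphi\in Y$ and $y\in P(M)$. Since $Y$ is weakly closed, this extends to $y\in N_0$. As $Y$ is also self-adjoint, $Y^\perp$ is a weak$^*$ closed two-sided ideal. Let $\pi:N_0\to N:=N_0/Y^\perp$ be the quotient map. The predual of $N$ is $Y$.

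If $x$ is in the norm closure of $P(M)$, then $cQ_c(x)\to x$ by the resolvent identity. If moreover $\pi(x)=0$, then $Q_c(x)=0$ for all $c$, so $x=0$.

{\bf Step 2. The expectation.} Define $E_0(v)$ to be the weak$^*$ limit of $\pi(cQ_c(v))$ as $c\to\infty$. It exists because these elements are bounded and, for $\varphi=\psi\circ Q_{c'}|_{N_0}$,
\begin{equation}\label{eq:E}
\varphi(cQ_c(v))\longrightarrow\psi(Q_{c'}(v)).
\end{equation}
This formula also shows that $E_0$ is normal and equals $\pi$ on $N_0$. Clearly $E_0$ is positive. Property (2) follows from Eq.~\eqref{eq:module}, normality and taking adjoints. It implies $E_0(1)=1$. It also implies complete positivity, since $\pi$ is onto and
$$\sum_{i,j}\pi(y_i)^*E_0(v_{ij})\pi(y_j)=E_0\Big(\sum_{i,j}y_i^*v_{ij}y_j\Big)\ge0$$
for every positive matrix $(v_{ij})$ over $M$ and all $y_i\in N_0$.

{\bf Step 3. The semiflow.} By the Hille--Yosida theorem, the maps $\varphi\mapsto\varphi\circ Q_c|_{N_0}$ on $Y$ are the resolvents of a strongly continuous contraction semigroup. Let $\alpha$ be the adjoint semigroup on $N$, and let $\delta$ be its generator. Eq.~\eqref{eq:E} says that
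\begin{equation}\label{eq:resolvent}
(c-\delta)^{-1}E_0(v)=\pi(Q_c(v))\quad\text{for all }v\in M.
\end{equation}
Since $E_0$ is onto, the graph of $-\delta$ is $\{(\pi(x),E_0(d))\mid(x,d)\in\Gamma\}$. By (2), $\delta$ is a $*$-derivation. In particular each $\alpha_t$ is Hermitian.

The norm closure $D$ of $\dom\delta$ is a $C^*$-algebra on which $\alpha$ is strongly continuous. If $x,y\in\dom\delta$ and $\delta x,\delta y\in D$, then the Leibniz rule shows that $r\mapsto\alpha_{t-r}(\alpha_r(x)\alpha_r(y))$ has derivative zero. Such elements are norm dense in $D$, and $D$ is weak$^*$ dense in $N$. Thus each $\alpha_t$ is multiplicative.

{\bf Step 4. The formula.} From $P(su)=P(us)$ we get $Q(su-us)=0$. Hence $Q_c(su-us)=0$ and $E_0(su)=E_0(us)$, so $E$ is Hermitian. By (2), $h$ is central. For $x=P(u)$ we have $(x,su+\lambda sx)\in\Gamma$, that is,
$$-(\delta+\lambda h)\pi(P(u))=E(u).$$
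Taking $u=s$, we find that $f=\pi(Q(1))\ge0$ satisfies $-(\delta+\lambda h)f=1$. Now (3) follows from Lemma~\ref{lem:FK}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $A$ be a $C^*$-algebra and let $\lambda\in\RR$. A map $P:A\to A$ is a bounded Hermitian Reynolds operator of weight $\lambda$ if and only if it is the operator of a Reynolds system of weight $\lambda$ over $A$. One can take $B$ to be the closure of $P(A)$. Every such operator is completely bounded, with $\|P\|_{cb}=\|P\|$.
\end{theorem}

\begin{proof}
One direction is Proposition~\ref{prop:converse}. For the other, extend $P$ to its bidual on $M=A^{**}$. Both sides of Eq.~\eqref{eq:rey} are separately weak$^*$ continuous in $u$ and $v$, so the extension is a normal Hermitian Reynolds operator. The closure $B$ of $P(A)$ is a $C^*$-subalgebra that is weak$^*$ dense in $N_0$. Apply Proposition~\ref{prop:vN}, identify $B$ with $\pi(B)$, and restrict $E$ to $A$. This gives a Reynolds system with operator $P$.

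Finally, $\pi\circ Q=\int_0^\infty T_t\circ E_0\,dt$ is completely positive. Since $\pi$ is injective on a $C^*$-algebra containing the range of $Q$, the map $Q$ is completely positive too. From $P=QL_s$ we obtain $\|P\|_{cb}\le\|Q(1)\|=\|P(s)\|\le\|P\|$.
\end{proof}

\subsection{Applications}

We begin with the positive case. For $A=C(K)$ and $\lambda=-1$, the following answers both parts of Scheffold's question affirmatively.

\begin{coro}
Let $P$ be a positive Reynolds operator of weight $\lambda$ on a $C^*$-algebra $A$, and let $B$ be the closure of its range. Then $P$ is completely positive and
$$P(u)=\int_0^\infty e^{\lambda t}\alpha_t(E(u))\,dt,$$
where $E:A\to N$ is a completely positive contraction equal to the identity on $B$. The semiflow $\alpha$ preserves $B$ and is strongly continuous on it. The operator $P|_B$ is injective, and $-(P|_B)^{-1}$ generates the semigroup $e^{\lambda t}\alpha_t|_B$.
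\end{coro}

\begin{proof}
A positive map is bounded and Hermitian, and we may take $s=1$. Then $Q=P$, $E=E_0$ and $h=1$, which gives the first assertions. The operator $\id+(c+\lambda)P$ is invertible on $A$ because its bidual is invertible. So $Q_c$ maps $A$ into $B$, and $cQ_c(b)\to b$ for $b\in B$. By Eq.~\eqref{eq:resolvent} and the Hille--Yosida theorem on $B$, the semiflow restricts to a strongly continuous semigroup on $B$. Finally, $e^{\lambda t}\alpha_t|_B$ is exponentially stable and $P|_B$ is its integral. Hence $P|_B$ is the negative of the inverse of its generator.
\end{proof}

On a factor, positivity is automatic.

\begin{theorem}\label{thm:factor}
Let $M$ be a factor.
\begin{enumerate}
\item The map $\alpha\mapsto\int_0^\infty e^{-t}\alpha_t\,dt$ is a bijection from the semiflows on $M$ to the normal Hermitian Reynolds operators of weight $-1$ with weak$^*$ dense range.
\item Let $\delta$ be a weak$^*$ closed, weak$^*$ densely defined $*$-derivation of $M$. Suppose that $\beta-\delta:\dom\delta\to M$ is bijective for one $\beta\in\CC$. If $\re\beta>0$, then $\delta$ generates a semiflow. If $\re\beta<0$, then $-\delta$ does. If $\re\beta=0$, then $\delta$ generates a group of automorphisms.
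\end{enumerate}
\end{theorem}

\begin{proof}
(1). The integral is the resolvent at $1$ of the generator, so it has the stated properties and determines $\alpha$. Conversely, let $P$ be such an operator. Then $N_0=M$, so $s=\pm1$. The nonzero normal homomorphism $\pi$ is an isomorphism, and we use it to identify $N$ with $M$. Each $\alpha_t$ is either zero or injective. It is nonzero for small $t$, hence injective for all $t$. If $s=-1$, then $T_t=e^t\alpha_t$ does not tend to zero. So $s=1$ and $P=\int_0^\infty e^{-t}\alpha_t\,dt$.

(2). The resolvent set is open, and $\delta$ generates a group if both $\delta$ and $-\delta$ generate semiflows. So it suffices to treat $\re\beta>0$. Let $G=(\beta-\delta)^{-1}$. The classes of the bounded sequences $(x_n,\delta x_n)$ form a $*$-subalgebra $\Gamma_\infty$ of $M_\infty[\varepsilon]$. It equals $\{(x,d)\mid x=G(\beta x-d)\}$, so it is closed.

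Suppose that the resolvent set has a boundary point $\beta'$ with $\re\beta'>0$. Such a point is an approximate eigenvalue, so $(x,\beta'x)\in\Gamma_\infty$ for some $x\ne0$. Then $(x^*x,2\re\beta'\,x^*x)\in\Gamma_\infty$. Lemma~\ref{lem:calc} with $\gamma=\beta/(2\re\beta')$ gives $(x^*x)^\gamma=G(0)=0$, a contradiction. Hence the resolvent set contains the open right half-plane.

Now $P=(1-\delta)^{-1}$ is a Hermitian Reynolds operator of weight $-1$ with weak$^*$ dense range. It is bounded and has a weak$^*$ closed graph, so it is normal. Apply (1).
\end{proof}

The factor hypothesis cannot be omitted. On $L^\infty(-1,1)$, consider $\delta=-d/dx$ on the Lipschitz functions vanishing at $0$. Every complex number is in its resolvent set. But $(1-\delta)^{-1}$ is the Volterra operator of Example~\ref{ex:volterra}, which is not positive. So $\delta$ generates no semiflow, and by reflection neither does $-\delta$.

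Next comes the noncommutative form of Rota's theorem. An $L^2$-contraction that fixes the constants preserves the integral, and we need only this weaker property.

\begin{coro}
Let $P$ be a normal Hermitian Reynolds operator of weight $-1$ on a von Neumann algebra $M$. Suppose that $\varphi\circ P=\varphi$ for a faithful normal state $\varphi$. Then Eq.~\eqref{eq:rota} holds, where $E$ is a $\varphi$-preserving normal conditional expectation of $M$ onto $N_0$ and $\alpha$ is a $\varphi$-preserving unital semiflow on $N_0$.
\end{coro}

\begin{proof}
For $s_-=(1-s)/2$ we have $0\le\varphi(Q(s_-))=-\varphi(s_-)$, so $s=1$. If $(x,d)\in\Gamma$, then $x=P(d+x)$ and therefore $\varphi(d)=0$. It follows that $c\varphi\circ Q_c=\varphi$. So the faithful functional $\varphi|_{N_0}$ lies in $Y$, and $N=N_0$. The same equation shows that $E$ and $\alpha_t$ preserve $\varphi$. By faithfulness they send $1$ to $1$.
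\end{proof}

Finally we determine what becomes of Rota's closed range conjecture without commutativity.

\begin{coro}
A bounded Hermitian Reynolds operator $P$ of weight $-1$ on a $C^*$-algebra $A$ has closed range if and only if $P=(1-\delta')^{-1}E'$, where $E'$ is a bounded Hermitian bimodule projection of $A$ onto a $C^*$-subalgebra $B$ and $\delta'$ is a bounded $*$-derivation of $B$.
\end{coro}

\begin{proof}
The condition is clearly sufficient. Suppose that $B=P(A)$ is closed, and take a system as in Theorem~\ref{thm:main}. Since $(h-\delta)P=E$, the open mapping theorem shows that $\delta$ is bounded on $B$. By Kaplansky's density theorem and weak$^*$ closedness, $\delta$ is bounded and defined on all of $N$. It is inner by the Kadison--Sakai theorem. Thus $\alpha$ consists of automorphisms fixing $h$, and $T_t=e^{-th}\alpha_t$. Since $\|T_t\|\to0$, the element $h$ is positive and invertible.

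Put $\delta'=h^{-1}\delta$, $E'=h^{-1}E$ and $U=(1-\delta')^{-1}$. Then $P=UE'$ and $E'|_B=\id$, so $U(B)\subseteq B$. The inner $*$-derivation $\delta'$ has imaginary spectrum. Hence the spectrum of $U$ is a compact subset of the circle $|w-\frac12|=\frac12$ that omits $0$. By Runge's theorem, $U^{-1}$ is a norm limit of polynomials in $U$. Therefore $\delta'(B)\subseteq B$ and $E'(A)=U^{-1}P(A)\subseteq B$.
\end{proof}

When $A$ is commutative, $\delta'=0$ and $P$ is an averaging operator, as in Neeb's theorem.

\subsection{The proof of Lemma~\ref{lem:key}}\label{ss:lemma}

Let $p_\pm$ and $q_\pm$ be the positive and negative supports of $\mu$ and $\nu$ respectively. Put
$$p=p_++p_-,\quad u_\mu=p_+-p_-,\quad q=q_++q_-,\quad u_\nu=q_+-q_-.$$
On the corner $\calx:=pMq$ define two commuting isometric involutions and a projection by
$$J_0x=xu_\nu,\qquad J_1x=u_\mu x,\qquad\Pi=\tfrac12(1+J_0J_1).$$
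Then $(1-\Pi)x=p_+xq_-+p_-xq_+$. Let $K(v):=pR(v)q$ for $v\in\calx$. We will show that $(1-\Pi)K=0$.

\medskip
\noindent{\bf Step 1. Reduction to the corner.} Let $vq=0$. For small $t>0$, a Neumann series gives $x\in M$ with $x=R(v-txu_\nu)$. Then
$$0\le\re\nu\big(x^*(v-txu_\nu)\big)=-t\,|\nu|(x^*x).$$
So $xq=0$, and hence $x=R(v)$. Thus $R$ preserves $M(1-q)$. The same argument for $\mu$, followed by taking adjoints, shows that $R$ preserves $(1-p)M$. So $R$ preserves the sum $Z=\{v\mid pvq=0\}$ of these spaces, and
\begin{equation}\label{eq:corner}
pR(v)q=K(pvq)\quad\text{for all }v\in M.
\end{equation}

For $y\in\RR$, the operator $\id+iyRL_{u_\mu}$ is invertible on $M$ and preserves $Z$. By the method of continuity it is invertible on $Z$, hence on $M/Z\cong\calx$. Thus $1+iyKJ_1$ is invertible on $\calx$, and $F_y:=(1+iyKJ_1)^{-1}K$ has norm at most $C$. If $V=iyJ_1+V'$ with $C\|V'\|\le\frac12$, then $1+KV=(1+iyKJ_1)(1+F_yV')$ is invertible and
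\begin{equation}\label{eq:F}
\|(1+KV)^{-1}K\|\le2C.
\end{equation}

\medskip
\noindent{\bf Step 2. The Hilbert space scale.} Let $\rho^{1/2},\sigma^{1/2}$ be the positive vectors that represent $|\mu|,|\nu|$ in the standard form $L^2(M)$. Let $H=pL^2(M)q$. Defined by the same formulas on $H$, the operators $J_0,J_1$ are self-adjoint unitaries. We use the following facts on the relative modular operator~\cite[Chapters VIII and IX]{Ta}.
\begin{enumerate}
\item The map $x\mapsto x\sigma^{1/2}$ from $\calx$ to $H$ is injective with dense range.
\item There is an injective positive self-adjoint operator $\Delta$ on $H$ with $\Delta^{1/2}(x\sigma^{1/2})=\rho^{1/2}x$ for all $x\in\calx$.
\item There is a weak$^*$ continuous group $(\tau_\beta)_{\beta\in\RR}$ of normal isometries of $\calx$ with $\Delta^{i\beta}(x\sigma^{1/2})=\tau_\beta(x)\sigma^{1/2}$.
\end{enumerate}
In terms of densities, $\tau_\beta(x)=\rho^{i\beta}x\sigma^{-i\beta}$. Since $u_\mu$ commutes with $\rho$ and $u_\nu$ with $\sigma$, both $\tau_\beta$ and $\Delta^{i\beta}$ commute with $J_0,J_1$.

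On the strip $S=\{0\le\re\theta\le1\}$ define
$$j_\theta:\calx\to H,\qquad j_\theta(x)=\Delta^{\theta/2}(x\sigma^{1/2}).$$
These maps are injective, uniformly bounded, weak$^*$-to-weak continuous, and commute with $J_0,J_1$. Call a function on $S$ {\bf regular} if it is bounded and continuous, and holomorphic in the interior. For operator valued functions we mean this in the strong topology. By the spectral theorem, $\theta\mapsto j_\theta(x)$ is regular.

The elements of $\calx$ that are entire for $\tau$ are weak$^*$ dense~\cite[Proposition 2.5.22]{BR}. For such an element, $\theta\mapsto\tau_{i\theta/2}(x)$ is regular and
\begin{equation}\label{eq:entire}
j_\theta(\tau_{i\theta/2}(x))=j_0(x).
\end{equation}

Let $\calg_\theta\subseteq H\oplus H$ be the closure of $\{(j_\theta(Kv),j_\theta(v))\mid v\in\calx\}$. For $v\in\calx$,
$$\nu(R(v)^*v)=\langle J_0j_0(v),j_0(Kv)\rangle,\qquad\mu(vR(v)^*)=\langle J_1j_1(v),j_1(Kv)\rangle.$$
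Both numbers have nonnegative real part; for the second, apply the hypothesis to $v^*$. Applying the unitaries $\Delta^{i\beta}$, we obtain
\begin{equation}\label{eq:accr}
\re\langle J_k\eta,\xi\rangle\ge0\quad\text{for }(\xi,\eta)\in\calg_\theta,\ \ \re\theta=k\in\{0,1\}.
\end{equation}

\medskip
\noindent{\bf Step 3. An analytic family of perturbations.} Fix $c\ge2$. For $t>0$, $y\in\RR$ and $\theta\in S$, define operators on both $\calx$ and $H$ by
\begin{align*}
V_{t,y}(\theta)&=J_1\big(t(2\theta-1+c\Pi)+iy\big),\\
W(\theta)&=(1-\Pi)+(c-1)^{(1-\theta)/2}(c+1)^{\theta/2}\,\Pi.
\end{align*}
On $H$ we have $\|W(\theta)^{-1}\|\le1$. Consider the closed linear relation
$$\mathcal R_{t,y}(\theta):=\{(\eta+V_{t,y}(\theta)\xi,\ \xi)\mid(\xi,\eta)\in\calg_\theta\}.$$
Since $J_0J_1=2\Pi-1$, the self-adjoint part of $J_kV_{t,y}(\theta)$ equals $tW(\theta)^*W(\theta)$ on the line $\re\theta=k$, for $k=0,1$. So if $\theta\in\partial S$ and $(w,\xi)\in\mathcal R_{t,y}(\theta)$, then Eq.~\eqref{eq:accr} gives
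$$t\|W(\theta)\xi\|^2\le\re\langle J_kw,\xi\rangle\le\|W(\theta)^{-1}w\|\,\|W(\theta)\xi\|.$$
That is,
\begin{equation}\label{eq:bdry}
t\|W(\theta)\xi\|\le\|W(\theta)^{-1}w\|.
\end{equation}
We claim that this inequality holds throughout the strip. More precisely, call $t$ {\bf good} if the following holds for every $y\in\RR$: each $\mathcal R_{t,y}(\theta)$, $\theta\in S$, is the graph of a bounded operator $\Phi_{t,y}(\theta)$ on $H$, the function $\Phi_{t,y}$ is regular, and
$$\|W(\theta)\Phi_{t,y}(\theta)W(\theta)\|\le1/t.$$

\medskip
\noindent{\bf Step 4. Small $t$ are good.} Let $Ct(1+c)\le\frac12$. The operator $V_{t,y}(\theta)$ differs from $i(y+2t\im\theta)J_1$ by an operator of norm at most $t(1+c)$ on $\calx$. By Eq.~\eqref{eq:F},
$$F(\theta):=(1+KV_{t,y}(\theta))^{-1}K$$
is a regular function with values in the normal operators on $\calx$. The equation $x=F(\theta)v$ is equivalent to $x=K(v-V_{t,y}(\theta)x)$. So $\mathcal R_{t,y}(\theta)$ is the closure of $\{(j_\theta(v),j_\theta(F(\theta)v))\mid v\in\calx\}$. By weak$^*$ continuity, and since weakly closed and norm closed subspaces agree, it suffices here to take $v$ entire.

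For entire $x$ put
$$v(\theta)=W(\theta)\tau_{i\theta/2}(x),\qquad g(\theta)=W(\theta)j_\theta\big(F(\theta)v(\theta)\big).$$
Then $g$ is regular, and $j_\theta(v(\theta))=W(\theta)j_0(x)$ by Eq.~\eqref{eq:entire}. Eq.~\eqref{eq:bdry} gives $\|g(\theta)\|\le\|j_0(x)\|/t$ on $\partial S$. By the three lines theorem this holds on $S$. The vectors $j_0(x)$ are dense, so $j_0(x)\mapsto g(\theta)$ extends to a regular family of operators $\Psi(\theta)$ of norm at most $1/t$. For fixed $\theta$, the element $v(\theta)$ runs through all entire elements as $x$ does. Hence $\mathcal R_{t,y}(\theta)$ is the graph of $W(\theta)^{-1}\Psi(\theta)W(\theta)^{-1}$, and $t$ is good.

\medskip
\noindent{\bf Step 5. All $t$ are good.} Let $t$ be good and let $t<t'\le t+t/(2+2c)$. Fix $y\in\RR$ and $\theta_0\in S$, and put $y_0=y+2(t'-t)\im\theta_0$. The difference
$$V'(\theta):=V_{t',y}(\theta)-V_{t,y_0}(\theta)=(t'-t)J_1\big(2(\theta-i\im\theta_0)-1+c\Pi\big)$$
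has norm at most $t/2$ at $\theta_0$, while $\|\Phi_{t,y_0}(\theta)\|\le1/t$. Now $(w,\xi)\in\mathcal R_{t',y}(\theta)$ if and only if $\xi=\Phi_{t,y_0}(\theta)(w-V'(\theta)\xi)$. So for $\theta\in S$ near $\theta_0$, the relation $\mathcal R_{t',y}(\theta)$ is the graph of
$$\Phi_{t',y}(\theta)=\big(1+\Phi_{t,y_0}(\theta)V'(\theta)\big)^{-1}\Phi_{t,y_0}(\theta).$$
The Neumann series shows that this function is strongly continuous near $\theta_0$ and holomorphic at interior points, with norm at most $2/t$ at $\theta_0$. Since $\theta_0$ is arbitrary, $\Phi_{t',y}$ is regular on $S$. Eq.~\eqref{eq:bdry} and the three lines theorem improve the bound to $\|W\Phi_{t',y}W\|\le1/t'$. Thus $t'$ is good. By Step 4 and iteration, every $t>0$ is good.

\medskip
\noindent{\bf Step 6. The middle of the strip.} Take $\theta=\frac12$ and $y=0$. Then $V_{t,0}=tcJ_1\Pi$, and $W=(1-\Pi)+\kappa^{1/2}\Pi$ with $\kappa=\sqrt{c^2-1}$. For $v\in\calx$ put $\xi=j_{1/2}(Kv)$ and $\eta=j_{1/2}(v)$. Since $t$ is good,
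$$\|W\xi\|\le\frac1t\big\|W^{-1}(\eta+tcJ_1\Pi\xi)\big\|.$$
Letting $t\to\infty$ and squaring, we obtain
$$\|(1-\Pi)\xi\|^2+\kappa\|\Pi\xi\|^2\le\frac{c^2}{\kappa}\|\Pi\xi\|^2.$$
As $c^2-\kappa^2=1$, this says that $\|(1-\Pi)\xi\|^2\le\|\Pi\xi\|^2/\kappa$. The vector $\xi$ does not depend on $c$, so letting $c\to\infty$ gives $(1-\Pi)\xi=0$. Since $j_{1/2}$ is injective, $(1-\Pi)Kv=0$. Together with Eq.~\eqref{eq:corner}, this gives $p_+R(M)q_-=0$ and proves Lemma~\ref{lem:key}. \qed

\end{document}
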